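\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\Loss}{\mathit{Loss}}
\newcommand{\Bx}{\mathit{Box}}

\title{Tight Bounds for Online Budgeted Allocation with Traffic Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Robust Budgeted Allocation problem of Esfandiari, Korula and Mirrokni, impressions drawn from a known forecast are mixed with impressions chosen by an adversary. If the forecast impressions supply a $\lambda$ fraction of the optimum, no algorithm has a competitive ratio above $h(\lambda)=1-(1-\lambda)e^{\lambda-1}$. For weighted instances, the known guarantee is below this bound for every $\lambda>0$ and never reaches $0.81$. We show that $h(\lambda)$ is the optimal ratio for weighted instances at every $\lambda$. We assume only that bids are small relative to budgets, and we remove the earlier requirement that every type of impression be frequent. The optimal algorithm is tuned to $\lambda$, and we prove that this is unavoidable. For unknown $\lambda$, we characterize the ratio curves that a single algorithm can attain. In particular, one algorithm is always $(1-1/e)$-competitive and is within a factor $0.9127\ldots$ of $h(\lambda)$ for all $\lambda$, and no $(1-1/e)$-competitive algorithm has a better factor.
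\end{abstract}

\section{Introduction}

Online budgeted allocation, or AdWords, is a basic model for the sale of Internet advertisements. There is a set $Y$ of \emph{agents} (advertisers), and agent $j$ has a budget $c_j$. \emph{Items} (impressions) arrive one by one, and item $i$ has a weight $w_{ij}$ for each agent $j$. The algorithm gives each item to at most one agent, immediately and without exceeding any budget, and it earns the total weight that it allocates. As is customary, we take the weights to be small relative to the budgets.

When an adversary chooses the items, the optimal competitive ratio is $1-1/e$, and the weighted Balance algorithm achieves it~\cite{KVV,MSVV,BJN}. When the items are drawn from a distribution, the ratio can be made arbitrarily close to $1$~\cite{DH,DSA}. Actual traffic has both aspects: much of it can be forecast, but an unexpected event can add a large volume of an unfamiliar kind.

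Esfandiari, Korula and Mirrokni~\cite{EKM} introduced \emph{Robust Budgeted Allocation} to capture such traffic spikes. The input contains $f$ draws from a known distribution, among which an adversary inserts any number of other items. An instance is $\lambda$-stochastic if the draws account for a $\lambda$ fraction of the optimum. They proved that no algorithm has a ratio better than
\[
h(\lambda)=1-(1-\lambda)e^{\lambda-1},
\]
even for unweighted instances. Their algorithms need a \emph{long input condition}, under which every type in the forecast is expected to arrive many times. For unweighted instances they obtained the ratio $\lambda+(1-\lambda)^2(1-1/e)$. For weighted instances they obtained a numerically evaluated curve, which starts at $1-1/e$, dips below that value, and ends near $0.808$ at $\lambda=1$.

Kumar, Purohit, Schild, Svitkina and Vee~\cite{KPSSV} later matched $h$ for unweighted fractional matching, in a model where the predicted items are known exactly. Their proof uses a decomposition of unweighted graphs. To our knowledge, the weighted bound of~\cite{EKM} has not been improved. Do weights make the problem harder?

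\paragraph{Our Results and Techniques.}
The answer depends on whether $\lambda$ is known. All our guarantees hold up to an error $O(\eta^{1/10})$, where $\eta$ bounds the ratios $w_{ij}/c_j$. The error does not depend on the forecast or on the number of agents, and no long input condition is needed.

Our main result (Theorem~\ref{thm:weighted}) is that \emph{the optimal ratio on weighted $\lambda$-stochastic instances is exactly $h(\lambda)$, for every $\lambda\in[0,1]$}. The algorithm takes an estimate $\mu$ of $\lambda$, and its ratio is at least $h(\lambda)-(\lambda-\mu)^2$.

The algorithms of~\cite{EKM} use no such estimate. In that setting we give a single algorithm with ratio
\[
r_*(\lambda)=\max\Big\{1-\frac1e,\ \ \kappa\lambda+\frac{e-2}{e-1}(1-\lambda)\Big\},\qquad \kappa=0.9127\ldots,
\]
which exceeds their weighted bound at every $\lambda>0$ (Theorem~\ref{thm:single}). The constant $\kappa$ is optimal for algorithms that never fall below $1-1/e$ (Theorem~\ref{thm:kappa}). So no single algorithm attains the whole curve $h$ on weighted instances, although one does on unweighted instances. More generally, we give a necessary and sufficient condition for an arbitrary curve to be attainable by one algorithm (Theorem~\ref{thm:char}).

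As in~\cite{EKM}, we reserve part of each budget for the forecast and run Balance on the remaining items. Our analysis reduces the online problem, with no loss in either direction, to a static problem about an explicit concave function of the reservation. To remove the long input condition we must recognize the forecast traffic even if no type ever repeats. We do so with a general filter, which extracts online a typical-looking sample from a stream with arbitrarily many insertions. This filter is not computationally efficient. Under the long input condition, counting types can replace it.

\subsection{Other Related Work}

\noindent{\bf Between stochastic and adversarial input.}
Mirrokni, Oveis Gharan and Zadimoghaddam~\cite{MOZ} ask for guarantees in both extreme models at once. Hwang, Jaillet and Manshadi~\cite{HJM} study partially predictable demand for one resource. Allocation from stochastic input with corruptions or outliers is studied in~\cite{BLM,GSW}. In another line of work, the algorithm receives a suggested allocation that may be arbitrarily bad~\cite{MNS,JM,CJS,LMP}. These models and benchmarks differ from ours, in which the forecast traffic does arrive and the optimum also profits from the spike.

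\smallskip
\noindent{\bf Origins of the tools.}
Choosing the reservation by maximizing a concave potential is an idea of~\cite{EKM}. Our analysis through first-order conditions is in the style of work on batched matching~\cite{FNS,FN}, and taking an extreme admissible potential resembles the envelopes of Jin and Ma~\cite{JM}. We use the standard primal-dual analysis of Balance~\cite{BJN} and the triangular instance of~\cite{KVV}. Our filter evaluates a prefix by completing it with fresh samples, like the random playout of Rakhlin, Shamir and Sridharan~\cite{RSS}. Lemma~\ref{lem:signs} counts sets by sample compression~\cite{LW}. Insertions into an i.i.d.\ stream have also been studied in learning theory~\cite{GHMS}.

\section{Preliminaries and Techniques}

\subsection{Model}

An item is specified by its weights $w_{ij}\ge0$, with weight zero for a missing edge. A \emph{forecast} $(D,f)$ consists of a distribution $D$ on a finite set of item types and an integer $f\ge0$. An instance is \emph{$\eta$-small} if all types and all items satisfy $w_{ij}\le\eta c_j$. The algorithm may be randomized, and it knows the budgets, the forecast and $\eta$.

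In each step the adversary, who sees the entire history, either inserts an item or requests a fresh draw from $D$. It stops after finitely many steps, having requested $f$ draws; any further draws count as insertions. We write $S$ for the $f$ stochastic items and $A$ for the inserted ones. The algorithm is not told which items are in $S$. Its ratio on an instance is $\E[\Alg]/\E[\Opt]$, where $\Opt$ is the value of a best allocation of $S\cup A$.

For a nonnegative vector $v$ indexed by the agents, let $\|v\|=\sum_j c_jv_j$.

\begin{definition}\label{def:lambda}
For each realized input, take an optimal allocation in which $S$ contributes as much as possible. Let $t_j$ and $y_j$ be the expected fractions of $c_j$ that it fills with $S$ and with $A$. The instance is \emph{$\lambda$-stochastic} for $\lambda=\|t\|/(\|t\|+\|y\|)$.
\end{definition}

\begin{definition}
A function $r:[0,1]\to[0,1]$ is \emph{attainable} if for every $\eps>0$ there are $\eta>0$ and one algorithm that, for all $\lambda$, has ratio at least $r(\lambda)-\eps$ on all $\eta$-small $\lambda$-stochastic instances.
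\end{definition}

\begin{definition}
A vector $x\in[0,1]^Y$ is a \emph{plan} if each type $i$ has a probability distribution $\pi_i$ on $Y\cup\{\bot\}$ such that $c_jx_j=f\sum_iD(i)\pi_i(j)w_{ij}$ for all $j\in Y$. Here $\bot$ stands for discarding the item, and $w_{i\bot}=0$. We denote the set of plans by $P$.
\end{definition}

The set $P$ is compact and convex. The vectors of Definition~\ref{def:lambda} satisfy
\begin{equation}\label{eq:ty}
t\in P,\qquad t_j+y_j\le1\ \text{ for all } j,\qquad \E[\Opt]=\|t\|+\|y\|.
\end{equation}
To see that $t\in P$, let $fD(i)\pi_i(j)$ be the expected number of stochastic items of type $i$ that the optimum gives to $j$.

Throughout the paper we write
\[
g(z)=\max\{0,1-e^{z-1}\},\qquad \rho=g(0)=1-\frac1e,\qquad
V(x,y)=\sum_jc_j\big(x_j+y_j\,g(x_j)\big).
\]
On $[0,1]$ we have $h(z)=z+(1-z)g(z)$, and $z+g(z)$ increases from $\rho$ to $1$. For $x,y\in[0,1]^Y$, the function $V$ is concave in $x$, and it is affine and nondecreasing in $y$.

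\subsection{Algorithms for Following a Plan}

This section shows that every plan $x$ can be turned into an online algorithm of value about $V(x,y)$. The later sections use only the following statement.

\begin{theorem}\label{thm:plan}
For every forecast and every plan $x\in P$, there is an online algorithm such that, on every $\eta$-small instance with this forecast,
\[
\E[\Alg]\ge\big(1-O(\eta^{1/10})\big)\,V(x,y).
\]
Here $y$ is as in Definition~\ref{def:lambda}, and the implied constant is absolute.
\end{theorem}

We cannot identify $S$, but it is enough to select a subsequence $S'$ that behaves like it. The next lemma does this for an arbitrary measure $W$ of how atypical a sample is.

\begin{lemma}[Filter]\label{lem:filter}
Let $\mathcal D$ be a distribution on a finite set $\Omega$, let $f\ge1$ and $L>0$, and let $W:\Omega^f\to[1,\infty)$ have mean at most $C$ under $\mathcal D^f$. Consider a stream of $f$ fresh draws from $\mathcal D$ with adaptive insertions. There is an online rule that accepts a subsequence $S'$ of length at most $f$ such that, if $G$ consists of $f-|S'|$ new independent draws, then
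\[
\E[W(S',G)]\le Ce^L\qquad\text{and}\qquad \E\big[f-|S'|\big]\le \frac{f\ln(1+C)}{L}.
\]
\end{lemma}

\begin{proof}
For a sequence $Z$ of length at most $f$, let $\Psi(Z)\ge1$ be the mean of $W$ when $Z$ is completed by independent draws. Accept an element $i$ if $|S'|<f$ and $\Psi(S',i)\le e^{L/f}\Psi(S')$. Then $\Psi(S')\le Ce^L$ at all times, which gives the first claim.

Let $k$ be the number of fresh draws so far, and put
\[
\Gamma=\Psi(S')\,e^{L(k-|S'|)/f}\,\mathbf 1\big[|S'|<f\big].
\]
An insertion cannot increase $\Gamma$. Suppose a fresh draw $i$ arrives while $|S'|<f$. Whether or not it is accepted, the new value of $\Gamma$ is at most $\Psi(S',i)e^{L(k-|S'|)/f}$, in terms of the old $k$ and $S'$. The mean of this bound over $i$ is the old value of $\Gamma$. Hence $\Gamma$ is a nonnegative supermartingale, and its final mean is at most $C$. At the end $k=f$, so $e^{L(f-|S'|)/f}\le1+\Gamma$. Jensen's inequality gives the second claim.
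\end{proof}

Put $\xi=\eta^{1/5}$. We may assume $\xi\le1/4$. For $u\in[0,1]^Y$ let $\alpha_u(i)=\max_jw_{ij}u_j$. We extend functions of items to sequences by summation. Balance values items by functions of the form $\alpha_u$, so we want $S'$ and $S$ to nearly agree on all of them. The next lemma controls this family with no dependence on the number of agents.

\begin{lemma}\label{lem:signs}
Fix $u^0\in[0,1]^Y$ and a sequence $Z$ of items with $w_{ij}\le\eta c_j$ and $\alpha_{u^0}(i)\le\theta$. For independent uniform signs $s_i$,
\[
\E\sup_{0\le u\le u^0}\Big(\Big|\sum_{i\in Z}s_i\alpha_u(i)\Big|-\xi\|u^0-u\|\Big)\le\frac\theta\xi+2\xi\,\alpha_{u^0}(Z).
\]
\end{lemma}

\begin{proof}
For $0<v<\theta$ let $N_v=\{i\in Z:\alpha_{u^0}(i)>v\}$. For $J\subseteq N_v$ define
\begin{align*}
\Bx_v(J)&=\{i\in N_v:\ \text{for each $j$, either $w_{ij}u^0_j\le v$ or $w_{ij}\le w_{i'j}$ for some $i'\in J$}\},\\
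\Delta_v&=\max_{J\subseteq N_v}\Big(\Big|\sum_{i\in N_v\setminus \Bx_v(J)}s_i\Big|-\xi^{-3}|J|\Big).
\end{align*}
Bounding the maximum by a sum gives
\[
\E\, e^{\xi\Delta_v}\le2e^{\xi^2|N_v|/2}\big(1+e^{-1/\xi^2}\big)^{|N_v|}\le2e^{\xi^2|N_v|}.
\]
Therefore $\E\Delta_v\le1/\xi+\xi|N_v|$, and $\int_0^\theta\E\Delta_v\,dv\le\theta/\xi+\xi\alpha_{u^0}(Z)$.

Now fix $u$. Call $j$ \emph{active} if $u_j<(1-\xi)u_j^0$. Let $u'$ agree with $u$ on the active agents and with $u^0$ elsewhere, so that $|\alpha_u(i)-\alpha_{u'}(i)|\le\xi\alpha_{u^0}(i)$. Let $K_v$ be the set of active agents with $\eta c_ju^0_j>v$. Then
\[
\int_0^\theta|K_v|\,dv\le\eta\sum_{j\text{ active}}c_ju_j^0\le\xi^4\|u^0-u\|.
\]

We claim that $X=\{i\in N_v:\alpha_{u'}(i)\le v\}$ equals $\Bx_v(J)$ for some $J$ with $|J|\le|K_v|$. If $X$ is empty, take $J=\emptyset$. Otherwise, for each $j\in K_v$ put into $J$ an item of $X$ with the largest weight for $j$. Every $i\in X$ has $w_{ij}u_j^0\le v$ for $j\notin K_v$, so $X\subseteq \Bx_v(J)$. Conversely, each alternative in the definition of $\Bx_v(J)$ implies $w_{ij}u'_j\le v$. This proves the claim.

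Writing $\alpha_{u'}(i)=\int_0^\theta\mathbf 1[\alpha_{u'}(i)>v]\,dv$, we obtain
\[
\Big|\sum_is_i\alpha_u(i)\Big|\le\xi\alpha_{u^0}(Z)+\int_0^\theta\big(\Delta_v+\xi^{-3}|K_v|\big)dv
\le\xi\alpha_{u^0}(Z)+\int_0^\theta\Delta_v\,dv+\xi\|u^0-u\|.
\]
Since $\Delta_v$ does not depend on $u$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:normal}
In proving Theorem~\ref{thm:plan}, we may assume that $w_{ik}\ge\max_jw_{ij}g(x_j)$ whenever $D(i)\pi_i(k)>0$, including for $k=\bot$.
\end{lemma}

\begin{proof}
The plans $x'$ with $V(x',y)\ge V(x,y)$ for all $y\in[0,1]^Y$ form a nonempty compact set. Replace $x$ by one of them that maximizes $\|x'\|=V(x',0)$. The derivative of $V$ with respect to $c_jx_j$ is $1-y_je^{x_j-1}$, which lies in $[g(x_j),1]$. Suppose $w_{ij}g(x_j)>w_{ik}$ and $D(i)\pi_i(k)>0$. Then $x_j<1$, and moving a little probability from $\pi_i(k)$ to $\pi_i(j)$ strictly increases $V(x,y)$ for all $y$. This is a contradiction.
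\end{proof}

Fix such a plan, and let $u_j^0=g(x_j)$ and $M=\|x\|$. Suppose for now that $M>0$. Each arriving item $i$ in the support of $D$ receives an independent \emph{label} $k\sim\pi_i$. The labeled stochastic items are then fresh draws from a known distribution $\mathcal D$.

Call an item \emph{big} if its largest weight $\bar w(i)$ exceeds $\xi^2M$. Big items will be treated separately, because their total value need not be concentrated. For an item $i$ with label $k$, put $m(i)=w_{ik}$ and $\beta_u(i)=\alpha_u(i)$ if $i$ is not big, and put $m(i)=\beta_u(i)=0$ if it is big. By Lemma~\ref{lem:normal},
\[
0\le\beta_u(i)\le m(i)\le\xi^2M\qquad\text{for }0\le u\le u^0.
\]
Let $M_0=f\,\E_{\mathcal D}[m]\le M$ and $\bar\beta_u=f\,\E_{\mathcal D}[\beta_u]$. For a labeled sequence $Z$, let $\ell_j(Z)$ be the sum of $m$ over its items with label $j$, and define
\begin{align*}
\Rev(Z)&=\sum_j\min\{\ell_j(Z),\,c_j(x_j+\xi)\},\\
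\Loss(Z)&=\big(M_0-\Rev(Z)\big)^++\sup_{0\le u\le u^0}\big(|\beta_u(Z)-\bar\beta_u|-2\xi\|u^0-u\|\big).
\end{align*}
Both terms of $\Loss$ are nonnegative.

\begin{lemma}\label{lem:loss}
For $Z\sim\mathcal D^f$ we have $\E[\Loss(Z)]\le8\xi M$ and $\E\big[e^{\Loss(Z)/(\xi M)}\big]\le e^{12}$.
\end{lemma}

\begin{proof}
The first term of $\Loss$ is at most $|M_0-m(Z)|+\sum_j(\ell_j-c_jx_j-\xi c_j)^+$. The variance of $m(Z)$ is at most $\xi^2M^2$. The load $\ell_j$ has mean at most $c_jx_j$ and variance at most $\eta c_j^2x_j$. Since $(s-a)^+\le s^2/(4a)$ for $a>0$, the first term has mean at most $\xi M+\eta M/(4\xi)\le2\xi M$.

For the second term we symmetrize. Replacing $\bar\beta_u$ by $\beta_u(Z')$, for an independent copy $Z'$, can only increase the mean. Next swap corresponding entries of $Z$ and $Z'$ at random and use the triangle inequality. The mean is then at most twice the expectation of the left side of Lemma~\ref{lem:signs}, applied to the items of $Z$ that are not big. With $\theta=\xi^2M$, this is at most $6\xi M$.

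For the exponential moment, reveal $Z_1,\dots,Z_f$ in order, and let $d_k$ be the differences of the Doob martingale of $\Loss(Z)$. Deleting $Z_k$ changes $\Loss$ by at most $2m(Z_k)$ and leaves a quantity independent of $Z_k$. So $d_k$ is the conditionally centered version of a variable of absolute value at most $2m(Z_k)$. Thus $|d_k|\le4\xi^2M\le\xi M$, and the conditional variance of $d_k$ is at most $4\,\E_{\mathcal D}[m^2]\le4\xi^2M^2/f$. As $e^s\le1+s+s^2$ for $|s|\le1$, the exponential moment is at most $e^8(1+4/f)^f\le e^{12}$.
\end{proof}

We can now describe the algorithm. It shows every labeled item to the filter of Lemma~\ref{lem:filter}, with $W=e^{\Loss/(\xi M)}$, $C=e^{12}$ and $L=\xi^{-1/2}$. Items outside the support of $D$ are never accepted. It also keeps a level $z_j$ for each agent, initially $x_j$. Each item is handled by one of three rules.
\begin{enumerate}
\item If the item is big, and the total weight offered under this rule so far is less than $M/\xi$, offer it to an agent for which its weight is largest.
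\item If the item is not big and the filter accepts it, offer it to its label (discard it if the label is $\bot$).
\item In all other cases use Balance: offer the item to an agent $j$ maximizing $w_{ij}g(z_j)$, and raise $z_j$ by $w_{ij}/c_j$. Discard it instead if this maximum is zero.
\end{enumerate}
An offered item is allocated if it fits in the agent's remaining budget. The rules take no notice of whether it fits. If $M=0$, the algorithm uses only Rule 3.

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Let $I_1,I_2,I_3$ be the sets of items handled by the three rules. Let $R_1$ and $R_3$ be the total weights offered under Rules 1 and 3, and let $R_2=\Rev(S')$. Put $u_j=g(z_j)$ for the final levels. Then $0\le u\le u^0$, and $\|u^0-u\|\le R_3$ because $g$ is $1$-Lipschitz.

\emph{Adversarial items.} If Rule 3 offers $i$ to an agent $j$ at level $z$, then
\[
\alpha_u(i)\le w_{ij}g(z)\le c_j\int_z^{z+w_{ij}/c_j}g+\eta w_{ij}.
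\]
If it discards $i$, then $\alpha_u(i)=0$. Also $u_j^0-u_j\le\int_{x_j}^{z_j}(1-g)$, since $-g'\le1-g$ almost everywhere. Summing these bounds gives
\[
\alpha_u(I_3)+\|u^0-u\|\le(1+\eta)R_3.
\]
Let $\hat y_j\le1$ be the realized fraction of $c_j$ that the optimum fills with $A$. Then $\sum_jc_j\hat y_ju_j^0\le\alpha_u(A)+\|u^0-u\|$. The sets $I_1,I_2,I_3$ partition $S\cup A$. Moreover $\alpha_u(I_2)=\beta_u(S')$ and $\alpha_u(S)\ge\beta_u(S)+\alpha_u(I_1\cap S)$. Hence
\begin{equation}\label{eq:adv}
\sum_jc_j\hat y_jg(x_j)\le(1+\eta)R_3+\bar w(I_1\cap A)+\beta_u(S')-\beta_u(S).
\end{equation}

\emph{Stochastic items that are not big.} Complete $S'$ by $G$ as in Lemma~\ref{lem:filter}. We have $\Rev(S',G)\le R_2+m(G)$ and $\beta_u(S')\le\beta_u(S',G)$. By the definition of $\Loss$,
\[
M_0+\beta_u(S')-\beta_u(S)\le R_2+4\xi R_3+m(G)+\Loss(S',G)+\Loss(S).
\]
By Lemmas~\ref{lem:filter} and~\ref{lem:loss} and Jensen's inequality, the last three terms have means at most $13M/L$, $(12+L)\xi M$ and $8\xi M$. Therefore
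\begin{equation}\label{eq:small}
M_0+\E[\beta_u(S')-\beta_u(S)]\le\E[R_2+4\xi R_3]+34\sqrt\xi\,M.
\end{equation}

\emph{Big stochastic items.} The expected total weight of these items for their labels is $M-M_0$. Such an item belongs to $I_1$ unless Rule 1 has already reached its threshold. Each draw is independent of the past, so the items outside $I_1$ contribute at most $M\Pr[R_1\ge M/\xi]\le\xi\,\E[R_1]$. Thus
\begin{equation}\label{eq:big}
M-M_0\le\E[\bar w(I_1\cap S)]+\xi\,\E[R_1].
\end{equation}
Adding \eqref{eq:small}, \eqref{eq:big} and the expectation of \eqref{eq:adv}, we get
\begin{equation}\label{eq:total}
V(x,y)\le(1+5\xi)\,\E[R_1+R_2+R_3]+34\sqrt\xi\,M.
\end{equation}
If $M=0$, then $A\subseteq I_3$, and the analysis of Rule 3 alone gives \eqref{eq:total} with $R_1=R_2=0$.

\emph{Budgets.} An agent $j$ used by Rule 1 has $\eta c_j>\xi^2M$, so that rule offers it at most $M/\xi+\eta c_j\le\xi c_j$. Every agent $j$ contributes at most $(x_j+\xi)c_j$ to $R_2$ and at most $(1+\eta-x_j)c_j$ to $R_3$. So it contributes at most $(1+3\xi)c_j$ to $R_1+R_2+R_3$. It either receives everything offered to it or spends at least $(1-\eta)c_j$. Hence $\Alg\ge\frac{1-\eta}{1+3\xi}(R_1+R_2+R_3)$. Together with \eqref{eq:total} and $M\le V(x,y)$, this proves the theorem.
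\end{proof}

\begin{remark}
Suppose $fD(i)\ge\eps^{-2}$ for every type, as holds under the long input condition. Then we can treat no item as big and, much as in~\cite{EKM}, accept the first $\lfloor fD(i)\rfloor$ items of each type $i$. The draws fall short of this quota by at most $\sqrt{fD(i)}\le\eps fD(i)$ in expectation. So $\E[\beta_u(S')-\beta_u(S)]\le\eps M$, and the variance bound for $\ell_j$ in Lemma~\ref{lem:loss} gives $\E[R_2]\ge(1-O(\eps+\xi))M$. These bounds replace \eqref{eq:small}. Given the plan from Lemma~\ref{lem:normal}, this version runs in polynomial time and has error $O(\eps+\xi)$.
\end{remark}

\section{Optimal Robust Budgeted Allocation}

By Theorem~\ref{thm:plan} and \eqref{eq:ty}, it remains to find a plan $x$ for which $V(x,y)$ is large compared with $\|t\|+\|y\|$. Section~\ref{sec:unweighted} develops a criterion for this and applies it to unweighted instances. Section~\ref{sec:weighted} treats general weights, and Section~\ref{sec:hardness} shows that no algorithm can improve on the use of plans. Table~\ref{tab:ratios} compares the weighted bounds.

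\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
$\lambda$ & $0$ & $1/2$ & $3/4$ & $1$\\
\hline
Unknown $\lambda$, bound of~\cite{EKM} & 0.632 & 0.609 & 0.699 & 0.808\\
Unknown $\lambda$, Theorem~\ref{thm:single} & 0.632 & 0.665 & 0.789 & 0.913\\
Known $\lambda$, Theorem~\ref{thm:weighted} (optimal) & 0.632 & 0.697 & 0.805 & 1\\
\hline
\end{tabular}
\caption{Competitive ratios for weighted instances, rounded to three digits.}
\label{tab:ratios}
\end{table}

\subsection{Unweighted Instances}\label{sec:unweighted}

The definition and the two lemmas below apply to arbitrary weights.

\begin{definition}
Let $\phi:[0,1]\to[0,1]$ be continuous and nonincreasing. A plan $x$ is \emph{$\phi$-balanced} if $\sum_jc_j\phi(x_j)(t_j-x_j)\le0$ for all $t\in P$.
\end{definition}

Such a plan always exists. Indeed, the inequality is the first-order condition for maximizing the concave potential $\sum_jc_j\int_0^{x_j}\phi$ over $P$.

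\begin{lemma}\label{lem:line}
Let $x$ be $\phi$-balanced, and suppose that for all $z\in[0,1]$,
\begin{equation}\label{eq:ab}
z+(1-z)\phi(z)\ge a\qquad\text{and}\qquad z+g(z)-z\phi(z)\ge b.
\end{equation}
Then $V(x,y)\ge a\|t\|+b\|y\|$ whenever $t\in P$ and $0\le y_j\le1-t_j$ for all $j$.
\end{lemma}

\begin{proof}
Adding the nonpositive quantity $\sum_jc_j\phi(x_j)(t_j-x_j)$ to $V(x,y)$ gives
\[
V(x,y)\ge\sum_jc_j\Big(x_j\big(1-\phi(x_j)\big)+t_j\phi(x_j)+y_jg(x_j)\Big).
\]
The first term in each summand is nonnegative, so we may multiply it by $t_j+y_j\le1$. The coefficients of $t_j$ and $y_j$ then become the two left sides in \eqref{eq:ab} at $z=x_j$.
\end{proof}

The function $h$ is convex, since $h'(z)=ze^{z-1}$ and $0<h''\le2$ on $[0,1]$. Write its tangent at $\mu$ as $z\mapsto a_\mu z+b_\mu(1-z)$, so that $a_\mu=1-(1-\mu)^2e^{\mu-1}$. For $\mu<1$ we take the smallest function allowed by the first inequality in \eqref{eq:ab}:
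\[
\phi_\mu(z)=\frac{a_\mu-z}{1-z}\quad\text{for }z\le a_\mu,\qquad \phi_\mu(z)=0\quad\text{for }z\ge a_\mu.
\]
We also set $\phi_1\equiv1$. All these functions are continuous and nonincreasing, with values in $[0,1]$.

\begin{lemma}\label{lem:tangent}
For every $\mu\in[0,1]$, the function $\phi_\mu$ satisfies \eqref{eq:ab} with $(a,b)=(a_\mu,b_\mu)$.
\end{lemma}

\begin{proof}
For $\mu=1$ we have $(a,b)=(1,0)$, and the claim is clear. Let $\mu<1$, so that $a<1$. First, $z+(1-z)\phi_\mu(z)=\max\{a,z\}$. Second, for $z\le a$,
\[
(1-z)\big(z+g(z)-z\phi_\mu(z)\big)=h(z)-az\ge b(1-z),
\]
because $h$ lies above its tangent. In particular $a+g(a)\ge b$. This also covers $z\ge a$, as $z+g(z)$ is increasing.
\end{proof}

Without weights, one plan is balanced for all $\mu<1$ at once. This carries the bound of Kumar et al.~\cite{KPSSV} over to arbitrary stochastic forecasts.

\begin{theorem}\label{thm:unweighted}
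If all positive weights are equal, one algorithm has ratio at least $h(\lambda)-O(\eta^{1/10})$ on $\eta$-small $\lambda$-stochastic instances, for all $\lambda$.
\end{theorem}

\begin{proof}
Let $x$ maximize $\sum_jc_j\int_0^{x_j}g$ over $P$. For $s<1$ let $Y_s=\{j:x_j\le s\}$. Every type with an edge to $Y_s$ is assigned entirely within $Y_s$, since otherwise a small shift would increase the potential. As the weights are equal, $\sum_{j\in Y_s}c_j(t_j-x_j)\le0$ for all $t\in P$. For $\mu<1$, the vector $(\phi_\mu(x_j))_j$ is a nonnegative combination of the indicators of the sets $Y_s$. So $x$ is $\phi_\mu$-balanced for every $\mu<1$. Apply Lemmas~\ref{lem:line} and~\ref{lem:tangent}, let $\mu$ tend to $\lambda$, and use Theorem~\ref{thm:plan}.
\end{proof}

\subsection{Weighted Instances}\label{sec:weighted}

With general weights, different potentials lead to different plans. Let $\Alg_\mu$ be the algorithm that chooses a $\phi_\mu$-balanced plan and follows it by Theorem~\ref{thm:plan}.

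\begin{theorem}\label{thm:weighted}
For all $\mu,\lambda\in[0,1]$, the ratio of $\Alg_\mu$ on every $\eta$-small $\lambda$-stochastic weighted instance is at least
\[
h(\mu)+h'(\mu)(\lambda-\mu)-O(\eta^{1/10})\ \ge\ h(\lambda)-(\lambda-\mu)^2-O(\eta^{1/10}).
\]
Consequently, for each $\lambda$, the optimal ratio on $\lambda$-stochastic weighted instances tends to $1-(1-\lambda)e^{\lambda-1}$ as $\eta\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:ty} and Lemmas~\ref{lem:line} and~\ref{lem:tangent}, we have $V(x,y)\ge(a_\mu\lambda+b_\mu(1-\lambda))\,\E[\Opt]$. Theorem~\ref{thm:plan} gives the first bound, and $h''\le2$ gives the second. For the last statement take $\mu=\lambda$. The matching upper bound is the hardness theorem of~\cite{EKM}, which we also recover after Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{Hardness}\label{sec:hardness}

We now prove a converse to Theorem~\ref{thm:plan}. It uses forecasts with a single type and large $f$, so all our hardness results also hold under the long input condition.

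Consider $n$ agents with the same budget $d$. An \emph{attack of size $K$} picks a uniformly random ordered list $j_1,\dots,j_K$ of distinct agents among them and sends $K$ rounds of items. Round $l$ consists of $q=\lceil1/\eta\rceil$ items, with weight $d/q$ for $j_l,\dots,j_K$ and weight zero for all other agents. Offline, these items exactly fill the $K$ attacked agents.

\begin{lemma}\label{lem:attack}
Suppose that, when the attack begins, the algorithm has spent in expectation a fraction $z$ of the total budget of the $n$ agents. Then its expected gain from the attack is at most $d\,(Kg(z)+1)$.
\end{lemma}

\begin{proof}
The expected remaining budget of $j_k$ at the start is $d(1-z)$. For $l\le k$, given the history through round $l$, the agent $j_k$ is uniform among the $K-l+1$ agents of that round. So it receives at most $d/(K-l+1)$ in that round in expectation. For $k<K$, its expected gain is therefore at most $d\min\{1-z,-\ln(1-k/K)\}$. The sum of these bounds is at most
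\[
dK\int_0^1\min\{1-z,-\ln(1-v)\}\,dv=dKg(z).
\]
The last agent gains at most $d$.
\end{proof}

Taking $f=0$ and $K=n\to\infty$ shows that $r(0)\le\rho$ for every attainable $r$.

A \emph{scenario} is a pair $t,y\in[0,1]^Y$ with $t_j+y_j\le1$ for all $j$. For a curve $r$, its \emph{target} is
\[
U_r(t,y)=r\Big(\frac{\|t\|}{\|t\|+\|y\|}\Big)\big(\|t\|+\|y\|\big),\qquad U_r(0,0)=0.
\]

\begin{lemma}\label{lem:necessary}
Let $r$ be attainable. Fix finitely many agents with budgets $c_j>0$, numbers $p_j>0$ and $B\ge0$, and let $H=\{x\in[0,1]^Y:\sum_jc_jp_jx_j\le B\}$. For every finite family of scenarios $(t,y)$ with $t\in H$, there is one $x\in H$ such that $V(x,y)\ge U_r(t,y)$ for the whole family.
\end{lemma}

\begin{proof}
For a nonzero scenario, write $\lambda=\|t\|/(\|t\|+\|y\|)$. Every $x$ satisfies $V(x,y)\ge\sum_jc_jy_j(x_j+g(x_j))\ge\rho\|y\|$. So we may discard the zero scenario and all scenarios with $r(\lambda)\le\rho(1-\lambda)$. The remaining ones have $\lambda>0$.

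Fix $\eps\in(0,1)$, and take an algorithm and an $\eta$ from the definition of attainability. Below, $O(\eps)$ hides constants depending on the data of the lemma. Let $n=\lceil1/\eps\rceil$. Replace each agent $j$ by a class of $n$ agents of budget $c_j/n$, and add a \emph{sink} of budget $\eps$. The forecast has one type, with weight $B/(fp_j)$ for the agents of class $j$ and weight $\eps/f$ for the sink. We take $f$ large.

For each scenario, let $K_j=\lfloor(1-\eps)y_jn\rfloor$ and $Q=\sum_jc_jK_j/n$. Let $T$ be the optimal value of the $f$ stochastic items when only the sink and $n-K_j$ agents of each class $j$ are available. Since $t\in H$ and $n-K_j\ge t_jn$, a fractional allocation achieves $\|t\|$. Rounding loses at most one item per agent, so $T\ge(1-\eps)\|t\|$ for large $f$. Hence
\[
Q'=\frac{1-\lambda}{\lambda}\,T-Q\ge0.
\]
If $Q'>0$, add for this scenario a \emph{padding class} of $n$ agents of budget $Q'/n$, for which the forecast type has weight zero. All padding classes are present from the start.

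The adversary first requests all $f$ draws. Let $x_j$ be the expected fraction of the budget of class $j$ that is then spent. Each item adds at most $B/f$ to $\sum_jc_jp_jx_j$, so $x\in H$. This vector does not depend on the scenario.

To play a scenario, the adversary continues with an attack of size $K_j$ on each class $j$, and an attack of size $n$ on the scenario's padding class. No optimal allocation earns value from a stochastic item at an attacked agent: it would gain by moving such items to the sink and filling the attacked agents with adversarial items. So, for every outcome of the random lists, $\Opt=T+Q+Q'=T/\lambda$, and the stochastic items contribute exactly $T$. The instance is thus exactly $\lambda$-stochastic. Averaging the algorithm's guarantee over the lists and using Lemma~\ref{lem:attack}, we get
\[
(r(\lambda)-\eps)\frac T\lambda\le V(x,y)+\rho Q'+O(\eps).
\]
Substitute the value of $Q'$. Since $r(\lambda)>\rho(1-\lambda)$, $T\ge(1-\eps)\|t\|$ and $Q\ge\|y\|-O(\eps)$, this gives
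\[
V(x,y)\ge\big(r(\lambda)-\rho(1-\lambda)\big)\frac T\lambda+\rho Q-O(\eps)\ge U_r(t,y)-O(\eps).
\]
A limit point of $x$ as $\eps\to0$ has the required property.
\end{proof}

With one agent, $H=[0,\lambda]$, $t=\lambda$ and $y=1-\lambda$, the lemma gives the bound $r(\lambda)\le h(\lambda)$ of~\cite{EKM}.

\section{Approximating All Values of $\lambda$ Simultaneously}

We turn to weighted instances when nothing is known about $\lambda$. A natural requirement is that the algorithm never fall below the ratio $\rho$ that it could obtain by ignoring the forecast. The largest function allowed by the second inequality in \eqref{eq:ab} with $b=\rho$ is
\[
\phi_*(z)=\frac{z+g(z)-\rho}{z}=1-\frac{e^z-1}{ez},\qquad\phi_*(0)=\rho.
\]
It is continuous and decreases strictly from $\rho$ to $1/e$. Define
\[
\kappa=\min_{0\le z\le1}\Big(z+(1-z)\frac{\phi_*(z)}\rho\Big)
=1-\frac1{e-1}\max_{0\le z\le1}\Big(\frac z2-\sum_{k\ge2}\frac{k\,z^k}{(k+1)!}\Big).
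\]
The last function is concave, with its maximum at $z^*\approx0.545$, and $\kappa=0.9127\ldots$.

\begin{theorem}\label{thm:single}
One algorithm, which does not depend on $\lambda$, has ratio at least $r_*(\lambda)-O(\eta^{1/10})$ on all $\eta$-small $\lambda$-stochastic weighted instances, where
\[
r_*(\lambda)=\max\Big\{\rho,\ \kappa\lambda+\frac{e-2}{e-1}(1-\lambda)\Big\}\ge\kappa\,h(\lambda).
\]
\end{theorem}

\begin{proof}
Follow a $\phi_*$-balanced plan. Since $(1-z)e^z\le1$, we have
\[
z+(1-z)\phi_*(z)=1-\frac{(1-z)(e^z-1)}{ez}\ge\rho.
\]
So $\phi_*$ satisfies \eqref{eq:ab} with $a=b=\rho$. The same plan is also balanced for $\phi_*/\rho$, which takes values in $[0,1]$. For this function the first inequality in \eqref{eq:ab} holds with $a=\kappa$. The left side of the second is
\[
1-\Big(\frac1\rho-1\Big)(z+g(z))\ge2-\frac1\rho=\frac{e-2}{e-1}.
\]
Two applications of Lemma~\ref{lem:line}, followed by Theorem~\ref{thm:plan}, give the ratio.

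Finally, $\kappa h(0.45)<0.624<\rho$, so $\kappa h\le r_*$ on $[0,0.45]$. The linear term of $r_*$ exceeds $0.64$ at $0.45$ and equals $\kappa h(1)$ at $1$. By the convexity of $h$, it is at least $\kappa h$ on $[0.45,1]$.
\end{proof}

\begin{remark}
The weighted bound of~\cite{EKM} is the minimum over $z_1,z_2\in[0,1]$ of
\[
(1-\lambda)\Big(\rho+\frac{z_1}e\Big)+\lambda z_2+\frac1\rho\Big[(1-\lambda)\Big(e^{z_1-1}-z_1-\frac1e\Big)+\lambda(1-z_2)g(z_2)\Big]^+.
\]
This expression is jointly convex in $\lambda$, $(1-\lambda)z_1$ and $\lambda z_2$, so its minimum is convex in $\lambda$. The minimum equals $\rho$ at $\lambda=0$. It is below $0.612$ at $\lambda=1/2$ (take $z_1=0.6$, $z_2=0.37$) and below $0.808$ at $\lambda=1$ (take $z_2=0.57$). Hence it is less than $\rho$ on $(0,1/2]$, and less than the linear term of $r_*$ on $[1/2,1]$. Theorem~\ref{thm:single} therefore improves it at every $\lambda>0$.
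\end{remark}

\begin{theorem}\label{thm:kappa}
If $r$ is attainable and $r(\lambda)\ge\rho$ for all $\lambda$, then $r(1)\le\kappa$. In particular, $h$ is not attainable.
\end{theorem}

\begin{proof}
Let $\tau=\phi_*(z^*)/\rho\in(0,1]$, and let $N$ be large. Apply Lemma~\ref{lem:necessary} to two agents with $c=(1,N)$, $p=(1,1/\tau)$ and $B=1$, and to the two scenarios
\[
t=(1,0),\ y=(0,0)\qquad\text{and}\qquad t=(0,\tau/N),\ y=(1,1-\tau/N).
\]
We obtain $x$ with $Nx_2\le(1-x_1)\tau$. The first scenario gives $r(1)\le x_1+(1-x_1)\tau$. Since $g(x_2)\le\rho-x_2/e$, the second gives
\begin{align*}
\rho(1+N)&\le x_1+g(x_1)+Nx_2+(N-\tau)(\rho-x_2/e)\\
&\le x_1+g(x_1)-\rho\tau x_1+\rho N+1/N.
\end{align*}
Let $z$ be a limit point of $x_1$ as $N\to\infty$. The last inequality becomes $z\phi_*(z)\ge z\phi_*(z^*)$, so $z\le z^*$. Therefore $r(1)\le z^*+(1-z^*)\tau=\kappa$.
\end{proof}

Thus every tangent of $h$ is attainable but $h$ itself is not, and there is no pointwise best curve. Our last theorem describes all attainable curves by an inequality for a single agent. In it, $\nu$ plays the role of a prior over $k$ scenarios, and $\sigma$ gives the proportions in which the algorithm mixes their offline allocations of the forecast.

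\begin{theorem}\label{thm:char}
A function $r:[0,1]\to[0,1]$ is attainable if and only if the following holds. For all $k$, all $\lambda_1,\dots,\lambda_k\in[0,1]$ and every probability vector $\nu\in\mathbb R^k$, there are a probability vector $\sigma\in\mathbb R^k$ and numbers $a_i,b_i\ge0$ with $\lambda_ia_i+(1-\lambda_i)b_i=r(\lambda_i)$ such that
\begin{equation}\label{eq:char}
\sigma\cdot t+(\nu\cdot y)\,g(\sigma\cdot t)\ \ge\ \sum_{i=1}^k\nu_i(a_it_i+b_iy_i)
\end{equation}
for all $t,y\in[0,1]^k$ with $t_i+y_i\le1$ for every $i$. In that case $r$ is attained with error $O(\eta^{1/10})$.
\end{theorem}

\begin{proof}
We use a standard consequence of compactness and convex separation. Suppose that a family of continuous concave functions on a nonempty compact convex set has no point at which all of them are nonnegative. Then some convex combination of finitely many of them is negative everywhere.

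\emph{Sufficiency.} Fix a forecast. By Theorem~\ref{thm:plan}, it suffices to find $x\in P$ with $V(x,y)\ge U_r(t,y)$ for all nonzero scenarios with $t\in P$. If there is none, then there are such scenarios $(t^i,y^i)$ and a probability vector $\nu$ with
\[
\sum_i\nu_iV(x,y^i)<\sum_i\nu_iU_r(t^i,y^i)\qquad\text{for all }x\in P.
\]
Let $\lambda_i=\|t^i\|/(\|t^i\|+\|y^i\|)$, and take $\sigma,a,b$ from the condition. Then $a_i\|t^i\|+b_i\|y^i\|=U_r(t^i,y^i)$. For each agent $j$, apply \eqref{eq:char} to the vectors $(t^i_j)_i$ and $(y^i_j)_i$. Summing with weights $c_j$ contradicts the displayed inequality at $x=\sum_i\sigma_it^i\in P$.

\emph{Necessity.} Suppose that $r$ is attainable and the condition fails for $\lambda_1,\dots,\lambda_k$ and $\nu$. Consider the admissible triples $(\sigma,a,b)$ with $a_i=0$ when $\lambda_i=0$ and $b_i=0$ when $\lambda_i=1$. They form a nonempty compact convex set, on which the slack in \eqref{eq:char} is continuous and concave. So there are finitely many pairs $(t,y)$, indexed by $j$, and weights $c_j>0$, such that the weighted sum of the slacks is negative for every triple.

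Regard each $j$ as an agent with budget $c_j$. The $i$th coordinates of the pairs form a scenario $(t^i,y^i)$. Put
\[
\bar y=\sum_i\nu_iy^i,\qquad o_i=\min\Big\{\frac{\|t^i\|}{\lambda_i},\frac{\|y^i\|}{1-\lambda_i}\Big\},
\]
omitting a fraction whose denominator is zero. The minimum of $a_i\|t^i\|+b_i\|y^i\|$ over the admissible $(a_i,b_i)$ is $r(\lambda_i)o_i$. Hence
\begin{equation}\label{eq:fail}
V(x,\bar y)<\sum_i\nu_i\,r(\lambda_i)\,o_i
\end{equation}
for every $x$ in the convex hull of $t^1,\dots,t^k$.

Next we enlarge this hull to a set of the form required by Lemma~\ref{lem:necessary}. Choose $\delta>0$ so small that $V(x,\bar y)+\delta\|x\|$ is still below the right side of \eqref{eq:fail} on the hull. Let $x^*$ maximize this function there, and define
\[
p_j=1+\delta-\bar y_je^{x_j^*-1}>0,\qquad H=\Big\{x\in[0,1]^Y:\sum_jc_jp_jx_j\le\sum_jc_jp_jx_j^*\Big\}.
\]
The gradient at $x^*$ is $(c_jp_j)_j$. First-order optimality shows that each $t^i$ lies in $H$, and concavity shows that \eqref{eq:fail} holds on all of $H$.

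Finally, scale down $t^i$ and $y^i$ separately, so that their norms become $\lambda_io_i$ and $(1-\lambda_i)o_i$. The scaled scenario has target $r(\lambda_i)o_i$. Apply Lemma~\ref{lem:necessary} to the scaled scenarios. As $V$ is nondecreasing in $y$, we obtain $x\in H$ with $V(x,y^i)\ge r(\lambda_i)o_i$ for each of the original vectors $y^i$. Averaging with weights $\nu_i$ contradicts \eqref{eq:fail}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:kappa} concerns algorithms that never fall below $\rho$. Without that requirement, we have not determined the largest $\gamma$ for which $\gamma h$ is attainable. It is at least $\kappa$ by Theorem~\ref{thm:single}, and it is at most $0.952$. For the upper bound, suppose that $0.952\,h$ is attainable. Apply Lemma~\ref{lem:necessary} with $c=(1,0.8)$ and $H=\{x_1+x_2\le1\}$ to the scenarios $t=(1,0)$, $y=(0,0)$ and $t=(0,1)$, $y=(1,0)$. The first forces $x_1\ge0.76$. In the second we then have $V(x,y)\le0.8+0.2x_1+g(x_1)<1.166$, while the target is $0.952\cdot1.8\,h(4/9)>1.167$.
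\end{remark}

\end{document}
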